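# Interpolatory dynamical low-rank approximation without the interpolation constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The PRK-DEIM integrators of Carrel, Kressner, Lam and Vandereycken approximate an $m\times n$ matrix differential equation at rank $r$, evaluating only $r$ rows and $r$ columns of the vector field per stage. Their error bound multiplies the modelling error by an interpolation constant of size about $r\sqrt{mn}$. We prove that, for the same integrators with adaptive randomized pivoting, this factor can be replaced by $1+O(r\sqrt h)$ in the root-mean-square error, where $h$ is the step size. The estimate is uniform in the dimensions and in the singular values, and it covers methods of arbitrarily high order. The leading constant $1$ is optimal, and the factor $1+r\sqrt h$ is optimal up to a constant. For QDEIM and similar deterministic rules, a factor of about $\sqrt{mn}$ is unavoidable. We also show that the randomized method converges to the orthogonally projected dynamics as $h\to0$.

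## 1. Setting and previous results

We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_2$ for the spectral norm, and $\|X\|_{L^2}=(\mathbb E\|X\|^2)^{1/2}$. Let $1\le r<d:=\min(m,n)$. Fix one singular value decomposition (SVD) for each matrix, let $\mathcal T_k$ be the rank-$k$ truncation, and put $\operatorname{dist}(Z)=\|Z-\mathcal T_rZ\|$.

Consider
$$\dot A=F(A),\qquad A(0)=A_0\in\mathbb R^{m\times n},$$
with flow $\phi_t$. For $X$ of rank at most $r$, let $U,V$ contain its first $r$ left and right singular vectors, and set
$$\mathcal P_XZ=Z-(I-UU^\top)Z(I-VV^\top).$$
Dynamical low-rank approximation (DLRA) [3] solves $\dot Y=\mathcal P_YF(Y)$ on the manifold of rank-$r$ matrices. We put $\delta=\|Y_0-A_0\|$ and
$$\varepsilon_r=\sup_{\operatorname{rank}Y=r}\|F(Y)-\mathcal P_YF(Y)\|.$$

### The method

For a set $J$ of $r$ row indices with $U_J$ invertible, define the interpolatory projector $P_Uy=UU_J^{-1}y_J$. Define $P_V$ in the same way, and put
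$$\mathcal P_X^\angle Z=Z-(I-P_U)Z(I-P_V)^\top .$$
This involves only $r$ rows and $r$ columns of $Z$.

Take an explicit $s$-stage Runge–Kutta tableau with $\sum_lb_l=1$. Write $a_{s+1,l}=b_l$ and $c_j=\sum_la_{jl}$. One step of PRK-DEIM [1] is
$$
Z_j=Y_\nu+h\sum_{l<j}a_{jl}\,\mathcal P^\angle_{X_l}F(X_l),\qquad X_j=\mathcal T_rZ_j\quad(1\le j\le s+1),\qquad Y_{\nu+1}=X_{s+1}.
$$

One of the index selection rules used in [1] is adaptive randomized pivoting (ARP) [4]. It draws $J$ with probability $\det(U_J)^2$, see [5], in $O(mr^2)$ operations. We call the method **PRK-ARP** when rows and columns are drawn in this way, independently and afresh at each stage. All random variables below take finitely many values.

### What was known

If $\ell$ is a one-sided Lipschitz constant of $F$, continuous DLRA has error at most $e^{\ell t}\delta+\varepsilon_r\int_0^te^{\ell u}du$ [2]. The main convergence theorem for PRK-DEIM [1, Theorem 14] is
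$$
\|Y_\nu-A(\nu h)\|\le C\big(\delta+C_{m,r}C_{n,r}\,\varepsilon_r+h^q\big),\tag{1}
$$
with order $q\le3$. Here $C_{m,r}$ bounds $\|U_J^{-1}\|_2$. The best value given there, for Osinsky's rule and (in expectation) for ARP, is $\sqrt{1+r(m-r)}$. The same product $C_{m,r}C_{n,r}$ appears in the continuous-time bound [1, Theorem 10].

The more recent subset selection bounds of Kozyrev and Osinsky [7], who apply their algorithms to this method, still grow with $m$ and $n$. For a fixed vector, Cortinovis and Kressner [4] show that ARP increases the squared projection error by a factor at most $r+1$ in expectation. Using this on both sides in the proof of (1) would give the factor $r+1$, which still persists as $h\to0$.

For orthogonal projections, high-order bounds that are robust to small singular values are proved in [2, 8, 9, 10, 11]. Such bounds for Gaussian sketches are proved in [12]. Those methods multiply $F$ by dense matrices, so for a general nonlinearity they need all its entries. Carrel and Grigori [13] find that a sketched oblique projection reproduces DLRA only under restrictive conditions on $F$.

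## 2. Results

We use three hypotheses.

**(H1)** $F$ is $L$-Lipschitz, and $\langle X-Y,F(X)-F(Y)\rangle\le\ell\|X-Y\|^2$. We may take $|\ell|\le L$.

**(H2)** $\|(I-YY^+)F(Y)(I-Y^+Y)\|\le\varepsilon$ whenever $\operatorname{rank}Y\le r$. Here $Y^+$ is the pseudoinverse.

**(H3)** There are a constant $M$ and integers $\rho_2,\dots,\rho_{s+1}\ge1$ with the following properties, where $\rho_1=\infty$ and $h^\infty=0$. If $a_{jl}\neq0$, then $\rho_l\ge\rho_j-1$. For $\operatorname{rank}Y\le r$ and $0<h\le1$,
$$\Big\|\phi_{c_jh}(Y)-Y-h\sum_{l<j}a_{jl}F(\phi_{c_lh}(Y))\Big\|\le Mh^{\rho_j+1}.$$

We put $q=\rho_{s+1}$. Section 3 shows that the assumptions of [1] imply these hypotheses, with $\varepsilon=\varepsilon_r\sqrt{d/(d-r)}$ and with $q$ at least as large as in (1). It also shows that every $q$ is attainable. Condition (H3) is an analytic form of the stage conditions of Zhang and Hu [8].

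Throughout, **$C$ denotes constants depending only on the tableau, $L$, $M$ and the final time $T$.** Let
$$B(t)=e^{\ell t}\delta+\varepsilon\int_0^te^{\ell u}\,du$$
be the error bound of continuous, orthogonal DLRA.

**Theorem 1.** Assume (H1)–(H3) and $\operatorname{rank}Y_0\le r$. For $0<h\le1$ and $t=\nu h\le T$, PRK-ARP satisfies both
$$
\|Y_\nu-A(t)\|_{L^2}\le B(t)+C\Big(r\varepsilon\sqrt h+\sqrt{r\varepsilon h^q}+h^q\Big)\tag{2}
$$
and
$$
\|Y_\nu-A(t)\|_{L^2}\le e^{\ell t}\delta+C\Big(\big(1+r^{5/4}\sqrt h\big)\varepsilon+h^q\Big).\tag{3}
$$
For the Euler tableau, the term $\sqrt{r\varepsilon h^q}$ in (2) can be omitted.

No lower bound on any singular value is assumed. There are three immediate consequences.

- Since $2\sqrt{r\varepsilon h^q}\le r\varepsilon\sqrt h+h^{q-1/2}$, the error is at most $B(t)+C(r\varepsilon\sqrt h+h^{q-1/2})$. The orthogonal DLRA bound is recovered with constant exactly $1$ as $h\to0$.
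- For $h\le r^{-5/2}$, the error is at most $C(\delta+\varepsilon+h^q)$. This is (1) with the interpolation constant removed.
- For every $h\le1$, the error is at most $C(\delta+r\varepsilon+h^q)$.

For the lower bounds, consider constant fields $F\equiv F_0$ with $\|F_0\|=\varepsilon$, and $A_0=Y_0$ of rank $r$. The hypotheses then hold with $L=\ell=M=\delta=0$, and $B(t)=t\varepsilon$.

**Theorem 2.** Fix the tableau, $m,n,r,h,\varepsilon$ and $t=\nu h$. Take suprema over the problems just described.

(a) PRK-ARP satisfies
$$\sup\|Y_\nu-A(t)\|_{L^2}\ge\varepsilon\Big(t^2+r(r+2)\,th\sum_jb_j^2\Big)^{1/2}.$$

(b) Suppose that a deterministic rule selects the index set as a function of $\operatorname{range}U$, and is locally constant at a dense set of subspaces. Then PRK-DEIM with this rule satisfies
$$\sup\|Y_\nu-A(t)\|\ge t\varepsilon\sqrt{(m-r+1)(n-r+1)}.$$

Since $\varepsilon$ is arbitrary, (a) shows that the coefficient of $\varepsilon$ in $B(t)$ cannot be lowered. It also shows that the factor $1+r\sqrt h$ is optimal up to a constant, jointly in $r$ and $h$. Part (b) applies to QDEIM, which is locally constant at the dense set of subspaces without pivoting ties [1, Theorem 2 and Appendix A]. For such rules, the factor in (1) cannot be improved by more than a factor $r$, however small $h$ is.

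**Theorem 3.** Assume (H1)–(H3). Suppose that the DLRA solution $\bar Y(t)$ with $\bar Y(0)=Y_0$ exists and has rank $r$ on $[0,T]$. Then PRK-ARP satisfies
$$\max_{\nu h\le T}\|Y_\nu-\bar Y(\nu h)\|_{L^2}\le C'\sqrt h\qquad(0<h\le1).$$
The constant $C'$ is independent of $h$, but may depend on $r$ and on the problem, including $\min_t\sigma_r(\bar Y(t))$.

**Idea of the proof.** ARP makes the oblique projection unbiased, so the interpolation errors should cancel over many steps. However, $\mathcal T_r$ is discontinuous, and near small singular values it can turn centred noise into a bias of the same size. We therefore follow a filtered iterate $\Psi(Y_\nu)$, in which singular values below a threshold $\tau$ are damped. The filter is smooth and barely sees the truncation. The key fact, proved in Lemmas 6 and 7, is that it commutes with the exact flow up to a drift of about $\varepsilon+O(\sqrt r\,\tau)$. The filter is used only in the analysis.

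## 3. Preliminaries

### The hypotheses

*Condition (H2).* Let $Y$ have rank $k<r$, and let $N=(I-YY^+)F(Y)(I-Y^+Y)$. As a map between the orthogonal complements of the row and column spaces of $Y$, the matrix $N$ has $d-k$ singular values. Let $x_i,y_i$ be singular vectors for the $r-k$ smallest.

For $u>0$, the matrix $Y+u\sum_ix_iy_i^\top$ has rank $r$, and its tangent projector does not depend on $u$. Letting $u\to0$ shows that the $d-r$ largest squared singular values of $N$ sum to at most $\varepsilon_r^2$. Hence $\|N\|^2\le\frac{d-k}{d-r}\varepsilon_r^2$. So (H2) holds with $\varepsilon=\varepsilon_r\sqrt{d/(d-r)}$, which is at most $\sqrt2\,\varepsilon_r$ for $r\le d/2$.

*Condition (H3).* In [1], the classical Runge–Kutta stages approximate $\phi_{c_jh}(Y)$ to $O(h^{q_j+1})$, with $q_2\le\dots\le q_s$, and the method has order $q_{s+1}:=p$. By (H1), condition (H3) then holds with
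$$\rho_j=\min\Big\{q_j,\ 1+\min_{l:\,a_{jl}\ne0}\rho_l\Big\}.$$
This gives $q\ge\min\{p,q_2+1\}$ in general, and $q\ge\min\{p,q_3+1,q_2+2\}$ if $b_2=0$.

*Arbitrary order.* Picard iteration gives any $q$, provided solutions have uniformly bounded time derivatives up to order $q+1$. Level $0$ is the first stage, with node $0$. For $1\le k<q$, level $k$ has stages with nodes $1/k,\dots,k/k$. Level $q$ is the output, with node $1$. A level-$k$ stage with node $c$ uses interpolatory quadrature on $[0,c]$ at the $k$ nodes of levels $0$ and $k-1$. This rule is exact for degree $k-1$, so (H3) holds with $\rho_j$ equal to the level.

As in [1], the hypotheses are global. If (H2) holds only near the trajectory, it holds globally for $\chi F$, where $0\le\chi\le1$ is a smooth cutoff. The iterations for $F$ and $\chi F$ agree until a stage leaves the region $\{\chi=1\}$.

### Moments of the interpolation residual

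Unbiasedness of volume sampling and the one-sided factor $r+1$ are known [4, 5, 6]. We need the following two-sided matrix form.

**Lemma 4.** Fix $U,V$ and $Z$, and draw $P_U,P_V$ independently by ARP. Let
$$N=(I-UU^\top)Z(I-VV^\top),\qquad R=(I-P_U)Z(I-P_V)^\top.$$
Then $\mathbb ER=N$ and
$$
\mathbb E\,RR^\top\preceq(r+1)\big(NN^\top+\|N\|^2UU^\top\big).\tag{4}
$$
Equality holds if no $r\times r$ minor of $U$ or $V$ vanishes. In particular,
$$
\mathbb E\|R\|^2\le(r+1)^2\|N\|^2,\qquad\|\mathbb E\,RR^\top\|,\ \|\mathbb E\,R^\top R\|\le(r+1)^{3/2}\|N\|^2.\tag{5}
$$

*Proof.* The matrix $D_U=P_U-UU^\top$ vanishes on $\operatorname{range}U$ and maps into it. Let $x\in\operatorname{range}U$ be a unit vector, and let $y\perp\operatorname{range}U$. An orthogonal change of the basis $U$ affects neither $P_U$ nor the law of $J$, so we may assume that $x$ is the first column of $U$.

Let $U'$ be $U$ with that column replaced by $y$. Cramer's rule gives $x^\top D_Uy=\det U'_J/\det U_J$. By the Cauchy–Binet formula,
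$$\mathbb E\,x^\top D_Uy=\det(U^\top U')=0,\qquad\mathbb E(x^\top D_Uy)^2=\sum_{J:\,\det U_J\neq0}(\det U'_J)^2\le\|y\|^2.$$
Hence $\mathbb ED_U=0$, and $\mathbb E(x^\top D_Uy)^2\le\|U^\top x\|^2\|y\|^2$ for all $x$ and all $y\perp\operatorname{range}U$. The same holds for $V$.

We have $R=(I-D_U)N(I-D_V)^\top$, so $\mathbb ER=N$ by independence. For any $x$, the vector $z=N^\top(I-D_U)^\top x$ is orthogonal to $\operatorname{range}V$. Therefore
$$\mathbb E\|R^\top x\|^2=\mathbb E\big(\|z\|^2+\|D_Vz\|^2\big)\le(r+1)\,\mathbb E\|z\|^2.$$
Applying the scalar estimate to each column of $N$ gives
$$\mathbb E\|z\|^2=\|N^\top x\|^2+\mathbb E\|N^\top D_U^\top x\|^2\le\|N^\top x\|^2+\|N\|^2\|U^\top x\|^2.$$
This proves (4), with equality throughout if no minor vanishes. To obtain (5), take traces and Frobenius norms, use $U^\top N=0$, and apply the same argument to $R^\top$. ∎

## 4. A filter that almost commutes with the flow

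For $\tau>0$, define
$$g(Z)=\tau^2Z(Z^\top Z+\tau^2I)^{-1},\qquad\Psi(Z)=Z-g(Z).$$
The map $\Psi$ keeps the singular vectors and replaces each singular value $\sigma$ by
$$\psi(\sigma)=\frac{\sigma^3}{\sigma^2+\tau^2}\le\min\{\sigma,\ \sigma^2/\tau\}.$$
The singular values of $g(Z)$ are at most $\tau$, so
$$
\|Y-\Psi(Y)\|=\|g(Y)\|\le\sqrt r\,\tau\qquad\text{if }\operatorname{rank}Y\le r.\tag{6}
$$

We compute with the symmetric dilation and its resolvent,
$$\widehat Z=\begin{pmatrix}0&Z\\Z^\top&0\end{pmatrix},\qquad G(Z)=G_\tau(Z)=(I+\mathrm i\widehat Z/\tau)^{-1}.$$
We have $\|\widehat Z\|=\sqrt2\|Z\|$, $\|G(Z)\|_2\le1$ and $\widehat{g(Z)}=\operatorname{Re}(\mathrm i\tau G(Z))$, where real parts are taken entrywise. The resolvent identity reads
$$
G(Z+\Delta)-G(Z)=-\frac{\mathrm i}\tau\,G(Z+\Delta)\widehat\Delta\,G(Z)=-\frac{\mathrm i}\tau\,G(Z)\widehat\Delta\,G(Z+\Delta).\tag{7}
$$
Thus $G$ is $(\sqrt2/\tau)$-Lipschitz, $g$ is $1$-Lipschitz, $\Psi$ is $2$-Lipschitz, and
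$$
\widehat{g'(Z)\Delta}=\operatorname{Re}\big(G(Z)\widehat\Delta\,G(Z)\big).\tag{8}
$$

**Lemma 5.** (a) For deterministic $Z$ and random $\Delta$,
$$\big\|\mathbb E[\Psi(Z+\Delta)-\Psi(Z)-\Psi'(Z)\Delta]\big\|\le\tau^{-1}\|\mathbb E\widehat\Delta^2\|.$$

(b) If $X^\top N=0$ and $NX^\top=0$, then for every $Z$,
$$\|\Psi'(Z)N\|\le2\|N\|\min\{1,\ \|G(Z)-G(X)\|\}.$$

*Proof.* (a) Put $H=\mathbb E[\widehat\Delta G(Z+\Delta)\widehat\Delta]$ and $S=\mathbb E\widehat\Delta^2$. Using (7) twice, the dilation of the expected remainder equals $\operatorname{Re}(\mathrm i\tau^{-1}G(Z)HG(Z))$. Since $G(Z+\Delta)$ is a contraction, both matrices
$$\begin{pmatrix}S&\pm H\\\pm H^*&S\end{pmatrix}$$
are positive semidefinite. The trace of their product, $2\|S\|^2-2\|H\|^2$, is therefore nonnegative. Hence $\|H\|\le\|S\|$.

(b) The bound $2\|N\|$ is the Lipschitz bound. Since $\widehat X\widehat N=\widehat N\widehat X=0$, we have $\widehat N=G(X)\widehat NG(X)$. By (8), the dilation of $\Psi'(Z)N$ is
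$$\operatorname{Re}\big(G(X)\widehat NG(X)-G(Z)\widehat NG(Z)\big),$$
which gives the other bound. ∎

The next lemma uses (H2) at all the truncations $\mathcal T_0Z,\dots,\mathcal T_rZ$ simultaneously.

**Lemma 6.** For every $Z$ and every $\tau>0$,
$$\big\|G(Z)\widehat{F(Z)}G(Z)\big\|\le\sqrt2\,\big(\varepsilon+L\sqrt r\,\tau+L\operatorname{dist}(Z)\big).$$

*Proof.* Let $(u_i)$ and $(v_j)$ be full singular bases of $Z$, with singular values $\sigma_i$, and put $f_{ij}=u_i^\top F(Z)v_j$. Let $0\le k\le r$. For $i,j>k$, the vectors $u_i$ and $v_j$ are orthogonal to the column and row spaces of $\mathcal T_kZ$. So (H2) at $\mathcal T_kZ$ and (H1) give
$$
\Big(\sum_{i,j>k}f_{ij}^2\Big)^{1/2}\le\varepsilon+L\Big(\sum_{i>k}\sigma_i^2\Big)^{1/2}.\tag{9}
$$

Set $w_0=0$, $w_i=\tau^2/(\tau^2+\sigma_i^2)$ for $1\le i\le r$, and $w_i=1$ for $i>r$. The numbers $p_k=w_{k+1}-w_k$, $0\le k\le r$, are nonnegative and sum to $1$.

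The matrix $G(Z)$ is the product of $(I+\widehat Z^2/\tau^2)^{-1/2}$ and a unitary matrix commuting with it. Also $\widehat Z^2=\operatorname{diag}(ZZ^\top,Z^\top Z)$. Hence
$$\tfrac12\big\|G(Z)\widehat{F(Z)}G(Z)\big\|^2\le\sum_{i,j}w_iw_jf_{ij}^2\le\sum_{i,j}w_{\min(i,j)}f_{ij}^2=\sum_{k=0}^rp_k\sum_{i,j>k}f_{ij}^2.$$
By (9) and Minkowski's inequality for the weights $p_k$, the square root of the right side is at most
$$\varepsilon+L\Big(\sum_{k=0}^rp_k\sum_{i>k}\sigma_i^2\Big)^{1/2}=\varepsilon+L\Big(\sum_iw_i\sigma_i^2\Big)^{1/2}\le\varepsilon+L\big(r\tau^2+\operatorname{dist}(Z)^2\big)^{1/2}.\qquad∎$$

**Lemma 7.** Let $\operatorname{rank}Y\le r$, $0<h\le1$ and $|t|\le h\max_{j\le s+1}|c_j|$. For every $\tau>0$,
$$
\operatorname{dist}(\phi_t(Y))\le Ch\varepsilon,\tag{10}
$$
$$
\|G_\tau(\phi_t(Y))-G_\tau(Y)\|\le Ch\big(\varepsilon/\tau+\sqrt r\big),\tag{11}
$$
$$
\|\Psi(\phi_h(Y))-\phi_h(\Psi(Y))\|\le h\varepsilon+Ch\big(h\varepsilon+\sqrt r\,\tau\big).\tag{12}
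$$

*Proof.* The function $u(t)=\operatorname{dist}(\phi_t(Y))$ is locally Lipschitz. Consider a point $t>0$ where it is differentiable. If $u(t)=0$, then $u'(t)=0$.

Otherwise put $X=\mathcal T_r\phi_t(Y)$ and $D=\phi_t(Y)-X$. We have $u(t')\le\|\phi_{t'}(Y)-X\|$ with equality at $t'=t$. Since $X^\top D=0$ and $DX^\top=0$, (H1) and (H2) give
$$uu'=\langle D,F(X+D)\rangle\le Lu^2+\varepsilon u.$$
Thus $u'\le Lu+\varepsilon$ almost everywhere, and (10) follows for $t\ge0$. For $t<0$, replace $F$ by $-F$.

Along $Z=\phi_t(Y)$, identity (7) gives $\frac d{dt}G(Z)=-\frac{\mathrm i}\tau G(Z)\widehat{F(Z)}G(Z)$. Lemma 6 and (10) then yield (11). In the same way, (8) yields
$$\|g(\phi_h(Y))-g(Y)\|\le h\big(\varepsilon+L\sqrt r\,\tau+Ch\varepsilon\big).$$
Finally,
$$\Psi(\phi_h(Y))-\phi_h(\Psi(Y))=\big[\phi_h(Y)-\phi_h(Y-g(Y))-g(Y)\big]-\big[g(\phi_h(Y))-g(Y)\big].$$
The map $\phi_h-\mathrm{id}$ is $(e^{Lh}-1)$-Lipschitz. By (6), the first bracket has norm at most $Ch\sqrt r\,\tau$. This proves (12). ∎

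## 5. One step of the method

We may assume $\varepsilon>0$, since (H2) remains true when $\varepsilon$ is increased and the case $\varepsilon=0$ follows by a limit. In this section we condition on $Y_\nu=Y$. Put
$$W_j=\phi_{c_jh}(Y),\qquad W=\phi_h(Y),\qquad Z=Z_{s+1},\qquad Y_+=\mathcal T_rZ,\qquad\eta=hr\varepsilon+h^q.$$
Let $U_j,V_j$ be the bases used at $X_j$, and set
$$R_j=F(X_j)-\mathcal P^\angle_{X_j}F(X_j),\qquad N_j=F(X_j)-\mathcal P_{X_j}F(X_j).$$
By (H2), $\|N_j\|\le\varepsilon$. Lemma 4 applies to $R_j$ conditionally on the draws at earlier stages. In particular, $\|R_j\|_{L^2}\le(r+1)\varepsilon$.

**Lemma 8 (stages).** For $1\le j\le s+1$,
$$
\|X_j-W_j\|_{L^2}\le C(hr\varepsilon+h^{\rho_j+1}).\tag{13}
$$
Moreover,
$$
Z=W+\Delta+\Gamma,\qquad\Delta=-h\sum_jb_jR_j,\qquad\|\Gamma\|_{L^2}\le Ch\eta.\tag{14}
$$
If $b_j\ne0$, then for every $\theta>0$,
$$
\|G_\theta(X_j)-G_\theta(W)\|_{L^2}\le C\big(\eta/\theta+h\sqrt r\big).\tag{15}
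$$

*Proof.* We use the stage induction of [1, 2, 8]. First, $X_1=W_1=Y$. By (H1) and (H3),
$$Z_j-W_j=-h\sum_{l<j}a_{jl}R_l+\Gamma_j,\qquad\|\Gamma_j\|\le Mh^{\rho_j+1}+hL\sum_{l<j}|a_{jl}|\,\|X_l-W_l\|.$$
Suppose (13) holds for all $l<j$. Since $\rho_l\ge\rho_j-1$ when $a_{jl}\ne0$, we get $\|\Gamma_j\|_{L^2}\le C(h^2r\varepsilon+h^{\rho_j+1})$. Also,
$$\|X_j-W_j\|\le\operatorname{dist}(Z_j)+\|Z_j-W_j\|\le\operatorname{dist}(W_j)+2\|Z_j-W_j\|.$$
With (10), this proves (13). The case $j=s+1$ gives (14).

If $b_j\ne0$, then $\rho_j\ge q-1$, so $\|X_j-W_j\|_{L^2}\le C\eta$. To get (15), use the Lipschitz bound for $G_\theta$ between $X_j$ and $W_j$, and use (11) for both $W_j$ and $W$. ∎

The next lemma bounds the effect of truncation on the filtered iterate. Its proof chooses a second threshold $\theta$ from the spectrum of $W$. This choice gives the optimal dependence on $r$.

**Lemma 9 (truncation).** For every $\tau>0$,
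$$\mathbb E\|\Psi(Z)-\Psi(Y_+)\|\le Ch\Big(\eta+\tau^{-1}\min\{\sqrt r\,\varepsilon\eta,\ hr^2\varepsilon^2\}\Big).$$

*Proof.* Fix a deterministic $k\in\{0,\dots,r\}$. Let $\Pi$ be the orthogonal projector onto the first $r-k$ left singular vectors of $W$, and let $\Pi^\perp=I-\Pi$.

Since $\operatorname{rank}(\Pi Z)\le r-k$, Weyl's inequality gives $\sigma_{r+i}(Z)\le\sigma_{k+i}(\Pi^\perp Z)$ for $i\ge1$. Thus $\operatorname{dist}(Z)\le\|\Pi^\perp Z\|$ and $\sigma_{r+1}(Z)\le\|\Pi^\perp Z\|/\sqrt{k+1}$. It follows that
$$\|\Psi(Z)-\Psi(Y_+)\|=\Big(\sum_{i>r}\psi(\sigma_i(Z))^2\Big)^{1/2}\le\min\Big\{\|\Pi^\perp Z\|,\ \frac{\|\Pi^\perp Z\|^2}{\tau\sqrt{k+1}}\Big\}.$$
Suppose $\|\Pi^\perp Z\|_{L^2}\le\alpha+\beta$ for numbers $\alpha,\beta\ge0$. Using the second entry of the minimum if $\beta\le\alpha$, and the first otherwise, gives
$$
\mathbb E\|\Psi(Z)-\Psi(Y_+)\|\le\frac{4\alpha^2}{\tau\sqrt{k+1}}+2\beta.\tag{16}
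$$

For $k=0$, estimates (10) and (14) allow $\alpha=Chr\varepsilon$ and $\beta=Ch\eta$. This proves the bound involving $hr^2\varepsilon^2$.

For the other bound, put
$$\lambda=h\sqrt r\,\varepsilon\eta,\qquad\theta_k=\lambda^{1/2}(k+1)^{-1/4}.$$
Choose the smallest $k\in\{0,\dots,r\}$ with $\sigma_{r-k}(W)\ge\theta_k$, where $\sigma_0=\infty$, and write $\theta=\theta_k$. If $k\ge1$, minimality gives $\sigma_{r-k+1}(W)^2<\lambda/\sqrt k$. In all cases, by (10),
$$
\|\Pi^\perp W\|^2\le\lambda\sqrt k+Ch^2\varepsilon^2.\tag{17}
$$

Next we bound $\Pi^\perp R_j$ when $b_j\ne0$. Put $\Omega_j=I-U_jU_j^\top$. The upper left block of $G_\theta(X)$ is $Q(X)=(I+XX^\top/\theta^2)^{-1}$. Since $Q(X_j)\Omega_j=\Omega_j$,
$$(I-Q(W))\,\Omega_j=(Q(X_j)-Q(W))\,\Omega_j.$$
The matrix $I-Q(W)$ commutes with $\Pi$, and its eigenvalues on $\operatorname{range}\Pi$ are at least $1/2$ by the choice of $k$. Therefore
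$$\|\Pi\Omega_j\|\le2\|G_\theta(X_j)-G_\theta(W)\|.$$
Furthermore,
$$\|\Pi^\perp U_j\|^2=r-\operatorname{tr}(\Pi U_jU_j^\top)=k+\|\Pi\Omega_j\|^2.$$
Now (4) and (15) give
$$\mathbb E\|\Pi^\perp R_j\|^2\le(r+1)\varepsilon^2\big(1+\mathbb E\|\Pi^\perp U_j\|^2\big)\le Cr\varepsilon^2\big(k+1+\eta^2/\theta^2+h^2r\big).$$
Combining this with (14) and (17), we obtain
$$\|\Pi^\perp Z\|_{L^2}\le\lambda^{1/2}k^{1/4}+C\Big(h\sqrt r\,\varepsilon\sqrt{k+1}+\frac\lambda\theta+h^2r\varepsilon+h\eta\Big).$$
Here $\lambda/\theta=\lambda^{1/2}(k+1)^{1/4}$ and $h^2r\varepsilon\le h\eta$. Since $\lambda\ge h^2r^{3/2}\varepsilon^2$ and $k+1\le2r$, we also have $h^2r\varepsilon^2(k+1)\le\sqrt2\,\lambda\sqrt{k+1}$.

So (16) applies with $\alpha^2=C\lambda\sqrt{k+1}$ and $\beta=Ch\eta$. It gives the bound $C(\lambda/\tau+h\eta)$, as required. ∎

**Lemma 10 (bias and variance).** Let $\xi=\Psi(Y_+)-\phi_h(\Psi(Y))$ and
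$$\zeta=\min\Big\{\frac{\sqrt r\,\varepsilon\eta}\tau,\ \varepsilon+\frac{hr^2\varepsilon^2}\tau\Big\}.$$
Then $\|\mathbb E\xi\|\le h\mu$ and $\|\xi-\mathbb E\xi\|_{L^2}\le hv$, where
$$\mu=\varepsilon+C\big(\sqrt r\,\tau+\eta+\zeta\big),\qquad v=C(r\varepsilon+h^q).$$

*Proof.* Since $Y$ and $W$ are deterministic, (13) gives
$$\|\xi-\mathbb E\xi\|_{L^2}\le\|\Psi(Y_+)-\Psi(W)\|_{L^2}\le2\|Y_+-W\|_{L^2}\le hv.$$
For the mean, we write $\xi$ as the sum of the following five terms and bound the norm of each expectation.

1. The term $\Psi(Y_+)-\Psi(Z)$ contributes at most $Ch(\eta+\zeta)$, by Lemma 9.

2. The term $\Psi(Z)-\Psi(W+\Delta)$ contributes at most $2\|\Gamma\|_{L^2}\le Ch\eta$.

3. Consider $\Psi(W+\Delta)-\Psi(W)-\Psi'(W)\Delta$. By Cauchy–Schwarz, $\widehat\Delta^2\preceq sh^2\sum_jb_j^2\widehat R_j^2$. Also $\widehat R_j^2=\operatorname{diag}(R_jR_j^\top,R_j^\top R_j)$. By Lemma 5(a) and (5), this term contributes at most $Ch^2r^{3/2}\varepsilon^2/\tau\le Ch\zeta$.

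4. The term $\Psi'(W)\Delta$ has mean $-h\sum_jb_j\mathbb E[\Psi'(W)N_j]$, by unbiasedness. By Lemma 5(b) with $X=X_j$, and by (15), it contributes at most
$$Ch\varepsilon\min\{1,\ \eta/\tau+h\sqrt r\}\le Ch(\zeta+\eta).$$

5. The term $\Psi(W)-\phi_h(\Psi(Y))$ contributes at most $h\varepsilon+Ch(\eta+\sqrt r\,\tau)$, by (12).

Adding these bounds proves the lemma. ∎

## 6. Proof of Theorem 1

Fix $\tau>0$, the same for all steps, and put $x_\nu=\|\Psi(Y_\nu)-A(\nu h)\|_{L^2}$. Let $\xi_\nu$ be the defect of Lemma 10 at step $\nu$, and let $\mathbb E_\nu$ denote expectation given the earlier steps. Then
$$\Psi(Y_{\nu+1})-A((\nu+1)h)=\big[\phi_h(\Psi(Y_\nu))-\phi_h(A(\nu h))+\mathbb E_\nu\xi_\nu\big]+\big[\xi_\nu-\mathbb E_\nu\xi_\nu\big].$$
The two brackets are orthogonal in $L^2$, and $\phi_h$ is $e^{\ell h}$-Lipschitz. Lemma 10 therefore gives
$$x_{\nu+1}^2\le(e^{\ell h}x_\nu+h\mu)^2+h^2v^2.$$
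By induction and the triangle inequality in $\mathbb R^2$,
$$x_\nu\le e^{\ell t}x_0+\mu h\sum_{i=0}^{\nu-1}e^{\ell ih}+vh\Big(\sum_{i=0}^{\nu-1}e^{2\ell ih}\Big)^{1/2}.$$
The last term is at most $Cv\sqrt h$. Moreover, $h\sum_{i<\nu}e^{\ell ih}\le e^{Lh}\int_0^te^{\ell u}du$. Applying (6) to $Y_0$ and $Y_\nu$, we conclude that
$$\|Y_\nu-A(t)\|_{L^2}\le B(t)+C\big(\sqrt r\,\tau+\zeta+r\varepsilon\sqrt h+h^q\big).$$

The choice $\tau=\sqrt{\varepsilon\eta}$ gives
$$\sqrt r\,\tau+\zeta\le2\sqrt{r\varepsilon\eta}\le2r\varepsilon\sqrt h+2\sqrt{r\varepsilon h^q},$$
which proves (2). The choice $\tau=r^{3/4}\varepsilon\sqrt h$ gives $\sqrt r\,\tau+\zeta\le\varepsilon+2r^{5/4}\varepsilon\sqrt h$, which proves (3).

For Euler's method, the only stage satisfies $X_1=W_1$, so (15) holds with $hr\varepsilon$ in place of $\eta$. The same replacement can then be made in $\lambda$ and $\zeta$. Taking $\tau=\varepsilon\sqrt{rh}$ gives (2) without the term $\sqrt{r\varepsilon h^q}$. ∎

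## 7. Proof of Theorem 2

Fix $U,V$ with $r$ orthonormal columns, and fix $F_0$ with $\|F_0\|=\varepsilon$, $U^\top F_0=0$ and $F_0V=0$. Let $Y_0=\kappa UV^\top$. We let $\kappa\to\infty$ with $h$ and $\nu$ fixed.

For $H$ in a bounded set, the leading $r$-dimensional singular subspaces of $Y_0+H$ converge uniformly to $\operatorname{range}U$ and $\operatorname{range}V$. Taking the Schur complement of the block $\kappa I+U^\top HV$ also gives
$$
\operatorname{dist}(Y_0+H)\le\|(I-UU^\top)H(I-VV^\top)\|+O(1/\kappa).\tag{18}
$$

Fix index sets for all stages of all steps, each giving invertible submatrices of $U$ and $V$. Let $R_{ij}=(I-P_U)F_0(I-P_V)^\top$, computed with the index sets of stage $j$ in step $i$. The matrix $F_0-R_{ij}$ is tangent at $UV^\top$.

We argue by induction over the stages and steps. If $Z_j-Y_0$ converges to a tangent vector, then its truncation error tends to zero by (18). The singular subspaces of $X_j$ converge, so $\mathcal P^\angle_{X_j}F_0\to F_0-R_{ij}$. The next stage, minus $Y_0$, therefore also converges to a tangent vector. Since $A(t)=Y_0+tF_0$, we obtain
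$$
A(t)-Y_\nu\longrightarrow h\sum_{i=0}^{\nu-1}\sum_{j=1}^sb_jR_{ij}.\tag{19}
$$

(a) Choose $U,V$ with no vanishing $r\times r$ minor. There are finitely many index sequences, and their probabilities converge to those of independent ARP draws from $U$ and $V$. Under this limiting law the $R_{ij}$ are independent. By the equality case of Lemma 4, they have mean $F_0$ and satisfy $\mathbb E\|R_{ij}-F_0\|^2=r(r+2)\varepsilon^2$. Hence
$$\mathbb E\|A(t)-Y_\nu\|^2\longrightarrow t^2\varepsilon^2+r(r+2)\,\varepsilon^2\,th\sum_jb_j^2.$$

(b) Let $U_*=[e_1,\dots,e_{r-1},u]$ with $u=(m-r+1)^{-1/2}\sum_{i=r}^me_i$. Every $r\times r$ row submatrix of $U_*$ has smallest singular value at most $(m-r+1)^{-1/2}$. Given $\gamma\in(0,1)$, we can therefore choose $U$ near $U_*$ at which the rule is locally constant and
$$\|I-P_U\|_2=\|P_U\|_2=\|U_J^{-1}\|_2\ge\gamma\sqrt{m-r+1}.$$
The first equality holds for every projector other than $0$ and $I$. Since $I-P_U$ vanishes on $\operatorname{range}U$, its norm is attained at a unit vector $x\perp\operatorname{range}U$.

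Choose $V$ and $y$ in the same way, and set $F_0=\varepsilon xy^\top$. For large $\kappa$, the rule selects the same index sets at every stage. By (19), the error tends to
$$t\varepsilon\,\|(I-P_U)x\|\,\|(I-P_V)y\|\ge\gamma^2\,t\varepsilon\sqrt{(m-r+1)(n-r+1)}.$$
Let $\gamma\to1$. ∎

## 8. Proof of Theorem 3

Let $\sigma=\min_t\sigma_r(\bar Y(t))>0$. Take $\bar Y=\bar Y(t)$ and any $X$ of rank at most $r$, with bases $U,V$. Then $(I-UU^\top)\bar Y=(I-UU^\top)(\bar Y-X)$. Since $UU^\top$ and $\bar Y\bar Y^+$ are orthogonal projectors of equal rank,
$$\|UU^\top-\bar Y\bar Y^+\|_2=\|(I-UU^\top)\bar Y\bar Y^+\|_2\le\|X-\bar Y\|/\sigma.$$
The same holds for the row spaces. Using also $\bar Y=\bar Y\bar Y^+\bar Y$, we obtain the standard estimates
$$
\|\mathcal P_X-\mathcal P_{\bar Y}\|_{\rm op}\le\frac{2\|X-\bar Y\|}\sigma,\qquad\|\bar Y-\mathcal P_X\bar Y\|\le\min\Big\{\|X-\bar Y\|,\ \frac{\|X-\bar Y\|^2}\sigma\Big\}.\tag{20}
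$$
In particular, the time derivative of $\bar Y$ is Lipschitz.

Condition on $Y_\nu=Y$ and use the notation of Section 5. With $t=\nu h$, put
$$e=Y-\bar Y(t),\qquad e_+=Y_+-\bar Y(t+h),\qquad H=Z-\bar Y(t+h)-e.$$
Since $\|F(Y)\|\le C'(1+\|e\|)$, Lemma 8 and (10) give
$$\|X_j-Y\|_{L^2}+\|e_+-e\|_{L^2}+\|H\|_{L^2}\le C'h(1+\|e\|),\qquad\|Z-Y_+\|_{L^2}\le C'h.$$
By unbiasedness,
$$\mathbb EH=h\sum_jb_j\,\mathbb E\big[\mathcal P_{X_j}F(X_j)-\mathcal P_{\bar Y(t)}F(\bar Y(t))\big]+O(h^2).$$
The first estimate in (20) and (H1) thus give $\|\mathbb EH\|\le C'h(\|e\|+h)$.

The truncation residual satisfies $\mathcal P_{Y_+}(Z-Y_+)=0$, and $e+H=e_++(Z-Y_+)$. Hence
$$
\begin{aligned}
\|e_+\|^2&\le\|e+H\|^2+2\langle\bar Y(t+h),Z-Y_+\rangle\\
&\le\|e+H\|^2+2\|Z-Y_+\|\min\{\|e_+\|,\ \|e_+\|^2/\sigma\}\\
&\le\|e+H\|^2+2\|Z-Y_+\|\big(4\|e\|^2/\sigma+2\|e_+-e\|\big).
\end{aligned}
$$
The second line uses (20). The third follows by distinguishing whether $\|e_+-e\|\le\|e\|$.

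Taking expectations gives $\mathbb E\|e_+\|^2\le(1+C'h)\|e\|^2+C'h^2$. The initial error is zero, so the discrete Gronwall inequality yields $\mathbb E\|Y_\nu-\bar Y(\nu h)\|^2\le C'h$. ∎

## 9. Scope

The upper bounds are mean-square estimates. By Markov's inequality, they hold at a given time with probability at least $1-\alpha$ after multiplication by $\alpha^{-1/2}$. We do not know whether the mixed term $\sqrt{r\varepsilon h^q}$ in (2) is necessary for methods with more than one stage. The exponential and Tucker variants of [1] are not treated here.
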